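\documentclass{iopart}
\usepackage{iopams}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ug}{U_{\rm g.s.}}
\newcommand{\xc}{x_{\rm c}}

\begin{document}

\title[Thermodynamic equivalence and its limits]{Gases in any dimension:
thermodynamic equivalence and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a Haldane gas with constant density of states is known to be
independent of the exclusion parameter. I extend this thermodynamic
equivalence to other dimensions, allowing an arbitrary occupation function and
an arbitrary unbounded spectrum. Two different ideal gases have the same
entropy $S(T,N)$ if and only if they have the same power law density of states,
$\propto\epsilon^{\nu-1}$, and their equations of state are connected by the
inviscid Burgers flow. Every $\nu>0$ occurs. For $\nu\le1$ any gas has exactly
one equivalent gas for each larger exclusion parameter, and for $1\le\nu\le2$
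it has exactly one for each smaller parameter. Both ranges are sharp.

For $\nu\le2$ I find the complete equivalence classes of the Bose, Fermi and
Haldane gases. For example, the class of the three-dimensional Fermi gas
consists of one ideal gas for each $\alpha\in[0,1]$. The last section before
the conclusions treats mean field interactions and traps. Appendix A contains
two auxiliary results, and Appendix B a counterexample for $\nu>2$.
\end{abstract}
\pacs{05.30.Pr, 05.30.-d, 05.70.Ce}
\maketitle

\section{Introduction}
\label{intro}

In the fractional exclusion statistics of Haldane \cite{haldane}, whose
thermodynamics is due to Isakov \cite{isakov} and Wu \cite{wu}, a
single-particle state holds at most $1/\alpha$ particles on average. Bosons
have $\alpha=0$ and fermions $\alpha=1$. When the density of states (DOS) is
constant, as in a two-dimensional (2D) box, the heat capacity does not depend
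on $\alpha$. For bosons and fermions this goes back to Auluck and Kothari
\cite{auluck} and May \cite{may}; see also Refs.~\cite{viefers,lee,pathria}.
It was extended to general $\alpha$ in Ref.~\cite{iamp} and to several species
in Ref.~\cite{im}.

Anghel \cite{anghel} called two systems {\em thermodynamically equivalent}
when their entropies agree at all temperatures and particle numbers. He showed
that the Haldane gases with a given constant DOS, ideal or with a mean field
interaction, lie in one equivalence class, and explained this by a
correspondence between their excited states. He also pointed out that the
relation divides all systems into classes.

The later examples of equivalent ideal gases that I know of again have a
constant DOS or its discrete version, equidistant levels
\cite{patton,review} (see also \cite{schmidt,crescimanno}). In boxes of other
dimensions the heat capacity of a Haldane gas depends on $\alpha$
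\cite{potter}. A Fermi gas with general DOS can be mapped onto a Bose system,
but the bosons then interact and their levels depend on the populations
\cite{est}. The statistics of Ref.~\cite{trans} can reproduce the Bose or
Fermi heat capacity for any spectrum, but they add a residual entropy.

In this paper I study the equivalence classes among all ideal gases, with an
arbitrary occupation function (in the spirit of Ref.~\cite{isakov93}) and an
arbitrary unbounded spectrum. The parameter $\alpha$ is still the inverse of
the largest occupation. There are three results.

First, a class with more than one member has a DOS proportional to
$\epsilon^{\nu-1}$. For a $d$D box, $\nu=d/2$. The members are obtained from
one another by an explicit transformation, and there is at most one for each
$\alpha$.

Second, for {\em every} statistics the transformation can raise $\alpha$
without bound if $\nu\le1$, and can lower it to zero if $1\le\nu\le2$. The
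equivalence of Ref.~\cite{anghel} is the case $\nu=1$, applied to the Bose gas.

Third, the values of the parameter that occur in the class of the Haldane gas
of parameter $\alpha\ge0$ form exactly the set
\begin{equation}\label{classes}
\A=\left\{\begin{array}{ll}
{[\alpha,\infty)}, & 0<\nu<1\quad(d=1),\\
{[0,\infty)}, & \nu=1\quad(d=2),\\
{[0,\alpha]}, & 1<\nu\le2\quad(d=3,4).
\end{array}\right.
\end{equation}
The Bose gas is alone in its class for all $\nu>1$, while the Boltzmann gas has
$\A=[0,\infty)$ for all $\nu>0$.

Section \ref{ideal} introduces the transformation and proves that there are no
other equivalences. Section \ref{exist} decides when the transformation yields
a legitimate occupation function. Section \ref{general} deals with state
counting, mean field interactions and traps. \ref{aux} proves two auxiliary
facts, and \ref{high} shows that the second result fails for $\nu>2$.

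\section{Ideal systems with arbitrary statistics and density of states}
\label{ideal}

\subsection{Thermodynamic functions}
\label{functions}

I fix the volume and set $k_{\rm B}=1$, $\beta=1/T$ and $y_+=\max(y,0)$.

The DOS is a positive measure $\sigma$ on $[0,\infty)$, of infinite total mass,
such that $Z(\beta)=\int\rme^{-\beta\epsilon}\rmd\sigma(\epsilon)$ is finite for
all $\beta>0$. Energies are measured from the bottom of the spectrum. Thus
$\Sigma(\epsilon)=\sigma([0,\epsilon])$ is positive for $\epsilon>0$, and
\begin{equation}\label{bottom}
\beta^{-1}\log Z(\beta)\to0\qquad(\beta\to\infty).
\end{equation}
Gaps and flat bands are allowed. The function
$q(y)=\inf\{\epsilon\ge0:\Sigma(\epsilon)\ge y\}$ is nondecreasing and
unbounded, with $q(0)=q(0+)=0$.

A {\em statistics} is a nondecreasing function $n(x)$ on an interval
$(-\infty,\xc)$, $\xc\le\infty$, such that $n(x)\sim\rme^x$ as $x\to-\infty$.
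It is the mean population of a state with $x=\beta(\mu-\epsilon)$; its values
at jumps are immaterial. Monotonicity expresses thermodynamic stability. The
asymptotic condition is the Boltzmann limit, and a constant prefactor in it can
be moved into $\sigma$. I put $\alpha=1/\sup n$ if $\xc=\infty$, and $\alpha=0$
otherwise. The Haldane gas has \cite{wu}
\begin{equation}\label{wu}
n=\frac{1}{w+\alpha},\qquad w^\alpha(1+w)^{1-\alpha}=\rme^{-x},
\end{equation}
with $\xc=0$ for bosons and $\xc=\infty$ for $\alpha>0$.

An {\em ideal gas} is a pair $(\sigma,n)$. Let $\varphi(x)=\int_{-\infty}^xn$
for $x\le\xc$, and $\varphi=\infty$ for $x>\xc$. The grandcanonical potential
$\Omega=-\Pi$ and the free energy are
\begin{equation}\label{potentials}
\fl
\Pi(\mu,T)=T\int\varphi(\beta\mu-\beta\epsilon)\,\rmd\sigma(\epsilon),\qquad
F(N,T)=\sup_\mu[\mu N-\Pi(\mu,T)].
\end{equation}
Condensation corresponds to a supremum attained at $\beta\mu=\xc$. Since $\Pi$
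is convex and lower semicontinuous in $\mu$, it is in turn the Legendre
transform of $F$. Since $\sigma$ has infinite mass, $\Pi$ grows faster than
linearly and $F$ is finite for all $N\ge0$.

The function $F$ is concave in $T$, and $S=-\partial F/\partial T$. Two gases
are therefore equivalent if and only if
\begin{equation}\label{equiv}
F_2(N,T)-F_1(N,T)=W(N)
\end{equation}
is independent of $T$. A mean field energy $E_{\rm I}(N)$ does not change $S$,
so I omit it until Section \ref{general}.

Two limits will be needed. As $\mu\to-\infty$, dominated convergence gives
$\Pi\sim TZ\rme^{\beta\mu}$ and $N=\partial\Pi/\partial\mu\sim Z\rme^{\beta\mu}$,
for either one-sided derivative. Hence
\begin{equation}\label{dilute}
F(N,T)/N=T\log[N/Z(\beta)]-T+o(1)\qquad(N\to0).
\end{equation}
As $T\to0$, $\Pi$ tends to $\Pi_0(\mu)=\alpha^{-1}\int(\mu-\epsilon)_+\rmd\sigma$.
For $\alpha=0$ this means zero for $\mu<0$ and infinity for $\mu>0$. By
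convexity the maximizing $\mu$ in (\ref{potentials}) stays bounded, and it
tends to zero if $\alpha=0$. So $F$ tends to the Legendre transform of $\Pi_0$:
\begin{equation}\label{ground}
\lim_{T\to0}F(N,T)=\Ug(N)=\int_0^Nq(\alpha y)\,\rmd y .
\end{equation}

\subsection{Thermodynamic equivalence for a power law density of states}
\label{power}

Consider
\begin{equation}\label{dos}
\rmd\sigma=\frac{C}{\Gamma(\nu)}\,\epsilon^{\nu-1}\rmd\epsilon,\qquad C,\nu>0 .
\end{equation}
Besides boxes, this describes $d$D harmonic traps and linear dispersion, both
with $\nu=d$. I use the fractional integrals and derivatives \cite{samko}
\[
\fl
I^\lambda f(x)=\frac{1}{\Gamma(\lambda)}\int_0^\infty h^{\lambda-1}f(x-h)\,\rmd h,
\qquad D^\lambda=\partial_x^kI^{k-\lambda},
\]
where $k>\lambda$ is any integer and the derivatives are taken as
distributions. They obey $I^\lambda I^{\lambda'}=I^{\lambda+\lambda'}$ and
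$D^\lambda\rme^{px}=p^\lambda\rme^{px}$ for $p>0$.

Without a condensate, $N=CT^\nu r(\beta\mu)$, where $r=I^\nu n$ is continuous,
strictly increasing and asymptotic to $\rme^x$ at $-\infty$. Put
$v(x)=r(x)^{1/\nu}$. Let $X(v)$ be the inverse function, continued by the
constant $\xc$ if $v(\xc-)$ is finite. I say that $X$ {\em belongs to} $n$.
For all $N,T>0$,
\begin{equation}\label{mu}
\mu=\frac{\partial F}{\partial N}=T\,X\!\left(\frac{(N/C)^{1/\nu}}{T}\right).
\end{equation}
Equation (\ref{ground}) becomes
\begin{equation}\label{a}
\Ug=\frac{\nu}{\nu+1}\,aN\left(\frac NC\right)^{1/\nu},\qquad
a=[\Gamma(\nu+1)\,\alpha]^{1/\nu}.
\end{equation}

A term of $X$ linear in $v$ contributes to (\ref{mu}) a quantity independent
of $T$. I therefore define
\begin{equation}\label{flow}
X_t(v)=X(v)+tv ,
\end{equation}
and call $t$ {\em admissible} if $X_t$ belongs to a statistics $n_t$. In that
case, integrating (\ref{mu}) from $N=0$,
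\begin{equation}\label{shift}
F_t(N,T)=F(N,T)+\frac{\nu}{\nu+1}\,tN\left(\frac NC\right)^{1/\nu}.
\end{equation}
So $n_t$ and $n$ are equivalent. Letting $T\to0$ shows that the parameter $a$
of $n_t$ is $a+t$; in particular $t\ge-a$.

Let $v_t(x)$ be the inverse of $X_t$, and $r_t=v_t^\nu$. Then
\begin{equation}\label{char}
v_t(\xi+tv(\xi))=v(\xi),\qquad n_t=D^\nu r_t .
\end{equation}
The first relation is the solution by characteristics of the inviscid Burgers
equation, $\partial_tv_t+v_t\,\partial_xv_t=0$.

For bosons and $\nu=1$ one finds $X_t=\log(1-\rme^{-v})+tv$. This is the
equation of state of the Haldane gas with $\alpha=t$ \cite{anghel}.

\subsection{Absence of other equivalences}
\label{rigid}

\noindent{\bf Statement I.} {\em Two different ideal gases are
thermodynamically equivalent if and only if they have the same DOS, this DOS
has the form (\ref{dos}), and their statistics are related by (\ref{flow}). A
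class contains at most one gas for each value of $\alpha$.}

\medskip
Sufficiency has just been shown. For necessity, assume (\ref{equiv}) and order
the gases so that $\alpha_1\le\alpha_2$. No expansion of $n$ in powers of
$\rme^x$ is assumed, since (\ref{flow}) produces fractional powers.

\medskip\noindent{\em Step 1: the DOS is the same.}
By (\ref{dilute}), $T\log(Z_1/Z_2)=\lim_{N\to0}W(N)/N$ is independent of $T$.
By (\ref{bottom}) it is zero. Hence $Z_1=Z_2$ and $\sigma_1=\sigma_2=\sigma$.
Equation (\ref{ground}) now gives
\begin{equation}\label{W}
W(N)=\int_0^N[q(\alpha_2y)-q(\alpha_1y)]\,\rmd y .
\end{equation}
Thus $W$ is nonnegative, nondecreasing and $O(N)$ at small $N$. I write
$\Delta=\varphi_1-\varphi_2$, which is $O(\rme^x)$ at $-\infty$.

\medskip\noindent{\em Step 2: $\alpha_1=\alpha_2$ implies $n_1=n_2$.}
In this case $W=0$, so $\Pi_1=\Pi_2$. The gases have the same $\xc$, and
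$\int\Delta(x-\beta\epsilon)\rmd\sigma=0$ for all $x<\xc$ and $\beta>0$. Fix
$b<\xc$ and integrate over $x\le b-\tau$:
\[
\int_0^\infty\Delta(b-\tau-y)\,\Sigma(y/\beta)\,\rmd y=0\qquad(\tau\ge0).
\]
So the bounded function $\rme^y\Delta(b-y)$ annihilates all right translates of
the functions $k_\beta(y)=\rme^{-y}\Sigma(y/\beta)$.

Nyman's theorem \cite{nyman} states that the right translates of a family in
$L^1(0,\infty)$ span a dense subspace, provided that the Laplace transforms
have no common zero in ${\rm Re}\,p\ge0$ and that there is no interval
$(0,\delta)$ on which all members vanish almost everywhere. Here $k_\beta>0$.
Its transform $Z(\beta(p+1))/(p+1)$ cannot vanish for all $\beta$, because $Z$
is analytic in the right half plane and not identically zero. Hence $\Delta=0$.

From now on $\alpha_1<\alpha_2$.

\medskip\noindent{\em Step 3: elimination of the statistics.}
Let $N_j(\mu,T)$ maximize $\mu N-F_j$. Using each maximizer as a trial value
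for the other gas gives
\begin{equation}\label{sandwich}
W(N_2)\le\Pi_1-\Pi_2\le W(N_1).
\end{equation}
Put $\omega(x)=W(\rme^x)$ and $z_\beta=\log Z(\beta)$, and recall that
$N_j\sim Z\rme^{\beta\mu}$. For any $\beta,\eta>0$ and all sufficiently
negative $x$,
\begin{equation}\label{sand2}
\beta\,\omega(x+z_\beta-\eta)\le\int\Delta(x-\beta\epsilon)\,\rmd\sigma
\le\beta\,\omega(x+z_\beta+\eta).
\end{equation}
Take a second inverse temperature $\gamma$, replace $x$ by $x-\gamma\epsilon'$
and integrate over $\rmd\sigma(\epsilon')$. The middle term becomes symmetric
in $\beta$ and $\gamma$. Therefore, for $x\le x_0(\beta,\gamma,\eta)$,
\begin{equation}\label{key}
\fl
\beta\int\omega(x+z_\beta-\eta-\gamma\epsilon)\,\rmd\sigma(\epsilon)\le
\gamma\int\omega(x+z_\gamma+\eta-\beta\epsilon)\,\rmd\sigma(\epsilon).
\end{equation}

\medskip\noindent{\em Step 4: $\omega$ is strictly positive.}
If $W(N_0)=0$, then $q(y)=q(\alpha_1y/\alpha_2)$ for almost all
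$y<\alpha_2N_0$. Iterating gives $q=0$ on that interval. Since $q$ is
unbounded, $W$ cannot vanish identically.

Suppose that $W(N_0)=0$ for some $N_0>0$. By what was just said, $\sigma$ has
an atom $\sigma_0>0$ at zero. Choose $\beta$ with $Z(\beta)<2\sigma_0$. By
(\ref{sand2}), $\int\Delta(x-\beta\epsilon)\rmd\sigma=0$ on a half line
$x\le b$. The number $M=\sup_{x\le b}\rme^{-x}|\Delta(x)|$ then satisfies
$\sigma_0M\le[Z(\beta)-\sigma_0]M$, so $M=0$.

It follows that $\Pi_1=\Pi_2$ at $\mu=Tb$ for every $T$, and (\ref{sandwich})
gives $W(N_2(Tb,T))=0$. But $N_2(Tb,T)\ge n_2(b-2)\Sigma(T)\to\infty$ as
$T\to\infty$. So $W$ vanishes identically, a contradiction.

\medskip\noindent{\em Step 5: $\omega$ has a finite decay exponent.}
Let $\kappa$ be the supremum of the $p$ for which
$\int_{-\infty}^0\rme^{-px}\omega(x)\rmd x$ is finite. Since
$\omega=O(\rme^x)$, we have $\kappa\ge1$.

Take $\beta<\gamma$, and $\eta$ so small that $b_1=z_\beta-2\eta$ exceeds
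$b_2=z_\gamma+\eta$. On the left of (\ref{key}) keep only
$\gamma\epsilon\le\eta$. Multiply by $\rme^{-px}$ with $0<p<\kappa$, integrate
over $x\le x_0$, and cancel the finite positive factor
$\int_{-\infty}^{x_0+b_1}\rme^{-py}\omega(y)\rmd y$. The result is
\[
\beta\,\Sigma(\eta/\gamma)\,\rme^{pb_1}\le\gamma\,\rme^{pb_2}Z(p\beta).
\]
This fails for large $p$, so $\kappa<\infty$.

\medskip\noindent{\em Step 6: a functional equation for $Z$.}
I test (\ref{key}) at the exponent $\kappa$, as is done in Mercerian theorems
\cite{bgt}. For $0<\delta<1/2$ let
\[
\fl
\psi_R(x)=\min\{\rme^{-(\kappa+\delta)x},\,R\,\rme^{-(\kappa-\delta)x}\},\qquad
M_R=\int_{-\infty}^0\psi_R\,\omega\,\rmd x .
\]
By the definition of $\kappa$, $M_R$ is finite and tends to infinity with $R$.
The slope of $\log\psi_R$ is $-\kappa\pm\delta$. Hence, whenever $x_0+c\le0$,
\[
\fl
\rme^{\kappa c-\delta|c|}\,[M_R-O(1)]\le
\int_{-\infty}^{x_0}\psi_R(x)\,\omega(x+c)\,\rmd x\le
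\rme^{\kappa c+\delta|c|}M_R ,
\]
where $O(1)$ is bounded in $R$ at fixed $c$. Lower $x_0$ so that $x_0+c\le0$
for all the shifts $c$ that appear in (\ref{key}).

Integrate (\ref{key}) against $\psi_R/M_R$ and let $R\to\infty$, using Fatou's
lemma on the left. Then let $\delta,\eta\to0$. This gives
$\beta Z(\beta)^\kappa Z(\kappa\gamma)\le\gamma Z(\gamma)^\kappa Z(\kappa\beta)$.
As $\beta$ and $\gamma$ are arbitrary, equality holds, that is,
\begin{equation}\label{functional}
Z(\kappa\beta)=c_0\,\beta\,Z(\beta)^\kappa
\end{equation}
for a constant $c_0>0$.

Clearly $\kappa\ne1$. Put $\nu=1/(\kappa-1)$, and define $C$ by
$\kappa^\nu c_0C^{\kappa-1}=1$. Then (\ref{functional}) says that
$g(\beta)=\log[\beta^\nu Z(\beta)/C]$ obeys $g(\kappa\beta)=\kappa g(\beta)$.
By (\ref{bottom}), $g(\beta)=\kappa^{-j}g(\kappa^j\beta)\to0$ as $j\to\infty$.
So $Z=C\beta^{-\nu}$, which is (\ref{dos}).

Finally, differentiate (\ref{equiv}) with respect to $N$ and use (\ref{mu}) and
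(\ref{a}). This gives $X_2=X_1+(a_2-a_1)v$ and proves Statement I.

\section{The equivalence classes}
\label{exist}

From here on the DOS is (\ref{dos}), unless stated otherwise. By Statement I,
a class is specified by one member and by the set $\A$ of the values of
$\alpha$ that occur in it. It remains to decide when the function $n_t$ of
(\ref{char}) is nondecreasing. Two facts proved in \ref{aux} will be used.

\begin{itemize}
\item[(A1)] Let $r$ be nondecreasing on $(-\infty,\xc)$, with $r\sim\rme^x$ at
$-\infty$. Then $r=I^\nu n$ for a statistics $n$ if and only if
$D^{\nu+1}r\ge0$.
\item[(A2)] Let $X_j$ belong to statistics and converge pointwise to a
continuous function $Y$, with $Y(v)-\nu\log v\to0$ as $v\to0$. Suppose that on
each interval $(0,V]$ the functions $X_j(v)-\nu\log v$ are bounded below
uniformly in $j$. Then $Y$ belongs to a statistics.
\end{itemize}

Applied to $X+t_jv$, (A2) shows that $\A$ is closed.

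\subsection{A transport equation for the occupation function}

Call a statistics {\em regular} if $\xc=\infty$, $n$ is smooth, and all its
derivatives are $O(\rme^x)$ at $-\infty$. Let $n$ be regular, and let $t$ vary
in an interval containing zero on which
\[
J(\xi,t)=1+tv'(\xi)
\]
has a positive lower bound. Then (\ref{char}) defines a smooth function $v_t$
on the real line, with $v_t'>0$. All derivatives of $v_t^\lambda$ are
$O(\rme^{\lambda x/\nu})$ at $-\infty$, so derivatives may be taken under the
fractional integrals. Put $m_t=D^{\nu+1}r_t$, so that $m_0=n'$. By (A1), $t$ is
admissible exactly when $m_t\ge0$.

I now drop the index $t$. The Burgers equation gives
\begin{equation}\label{dtm}
\partial_tm=-\frac{\nu}{\nu+1}\,D^{\nu+2}v^{\nu+1}.
\end{equation}
Fix $x$, let $\ell(y)=v(x)+v'(x)(y-x)$ be the tangent to $v$ at $x$, and define
\begin{equation}\label{B}
B_x(y)=\ell(y)_+^{\nu+1}-(\nu+1)\,\ell(y)\,v(y)^\nu+\nu\,v(y)^{\nu+1}.
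\end{equation}
This equals $f(\ell)-f(v)-f'(v)(\ell-v)$ for the convex function
$f(u)=u_+^{\nu+1}$. Therefore $B_x\ge0$, with equality only where $\ell=v$.
(A convexity remainder under a fractional derivative is also the basis of the
C\'ordoba--C\'ordoba inequality \cite{cordoba}.) Since $\ell$ is tangent to $v$,
\begin{equation}\label{quartic}
B_x(x-h)=\frac{\nu(\nu+1)}{8}\,v(x)^{\nu-1}v''(x)^2\,h^4+O(h^5).
\end{equation}

Apply $D^{\nu+2}$ to (\ref{B}) and evaluate at $y=x$. The first term gives
zero, because $I^{k-\nu-2}\ell_+^{\nu+1}$ is a multiple of $\ell_+^{k-1}$. For
the second term, the identity $I^\lambda(yr)=yI^\lambda r-\lambda I^{\lambda+1}r$
gives $D^{\nu+2}(\ell r)=\ell m'+(\nu+2)\ell'm$. The third term is given by
(\ref{dtm}). Altogether,
\begin{equation}\label{transport}
\fl
\partial_tm+v\,m'+(\nu+2)\,v'm=Q,\qquad
Q(x)=-\frac{(D^{\nu+2}B_x)(x)}{\nu+1}.
\end{equation}

For $\nu<2$, write $D^{\nu+2}=\partial^4I^{2-\nu}$ and split $B_x$ with a smooth
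cutoff around $x$. In the part away from $x$, differentiate the kernel four
times. In the part near $x$, integrate by parts four times; the boundary terms
vanish by (\ref{quartic}). Both parts acquire the kernel
$h^{-\nu-3}/\Gamma(-\nu-2)$. With the reflection formula for $\Gamma$,
\begin{equation}\label{Q}
\fl
Q(x)=\frac{\Gamma(\nu+3)}{\pi(\nu+1)}\,\sin(\pi\nu)
\int_0^\infty\frac{B_x(x-h)}{h^{\nu+3}}\,\rmd h\qquad(0<\nu<2).
\end{equation}
For $\nu=2$, equation (\ref{quartic}) gives directly
\begin{equation}\label{Q2}
Q=-6\,v\,(v'')^2 .
\end{equation}
Thus, {\em for every regular statistics, $Q\ge0$ if $\nu\le1$, and $Q\le0$ if
$1\le\nu\le2$}.

As a check, take $n=\rme^x$ and $t=0$. The left side of (\ref{transport}) is
then $(1+1/\nu)[2-(1+1/\nu)^\nu]\,v^{\nu+1}$. This changes sign at $\nu=1$ and
agrees with (\ref{Q2}) at $\nu=2$.

Along a characteristic, $v_t'=\partial_tJ/J$. So (\ref{transport}) integrates to
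\begin{equation}\label{duhamel}
\fl
J(\xi,t)^{\nu+2}\,m_t(\xi+tv(\xi))=n'(\xi)+
\int_0^tJ(\xi,\tau)^{\nu+2}\,Q_\tau(\xi+\tau v(\xi))\,\rmd\tau .
\end{equation}

\subsection{Raising and lowering the exclusion parameter}

\noindent{\bf Statement II.} {\em Let $n$ be any statistics, with parameter
$\alpha$. If $0<\nu\le1$, then $\A\supset[\alpha,\infty)$. If $1\le\nu\le2$,
then $\A\supset[0,\alpha]$.}

\medskip
Suppose first that $n$ is regular. If $\nu\le1$ and $t>0$, then $J\ge1$ and
both terms on the right of (\ref{duhamel}) are nonnegative. So $t$ is
admissible.

If $1\le\nu\le2$, we may assume $\alpha>0$. Integration by parts gives
\begin{equation}\label{norm}
v(x)=\left[\frac{1}{\Gamma(\nu+1)}\int(x-y)_+^\nu\,\rmd n(y)\right]^{1/\nu}.
\end{equation}
The measure $\rmd n$ has mass $1/\alpha$, so the triangle inequality in
$L^\nu(\rmd n)$ gives $v'\le1/a$. For $-a<t<0$ we thus have $J\ge1+t/a>0$.
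Now $Q\le0$ and the integral in (\ref{duhamel}) runs backwards, so again
$m_t\ge0$.

A general $n$ is approximated as follows. Replace it by $\min(n,j)$, taken
equal to $j$ for $x\ge\xc$. For $x<-j$, replace it by $n(-j)\rme^{x+j}$. Average
over $[x-1/j,x]$ with a smooth positive kernel. Finally, multiply by the
constant that restores the behaviour $\rme^x$; this constant tends to one.

The resulting statistics $n_j$ are regular, and $\liminf a_j\ge a$. On each half
line $x\le b<\xc$ they obey a uniform bound $n_j\le K\rme^x$. Hence
$I^\nu n_j\to r$ for $x<\xc$, while $I^\nu n_j\to\infty$ for $x>\xc$. It follows
that the functions $X_j$ belonging to $n_j$ converge to $X$ and have the lower
bound required in (A2).

For $t$ in the ranges above and large $j$, $X_j+tv$ belongs to a statistics. By
(A2), so does $X+tv$. The endpoint $t=-a$ is included because $\A$ is closed.
This proves Statement II.

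Applying it to every member of a class gives the possible shapes of $\A$. For
$\nu<1$ it is a half line $[\alpha_*,\infty)$. For $\nu=1$ it is $[0,\infty)$.
For $1<\nu\le2$ it is $[0,\alpha^*]$ or $[0,\infty)$.

\subsection{Haldane, Bose and Boltzmann gases}

\noindent{\bf Statement III.} {\em For $\nu\le2$, the class of the Haldane gas
is given by (\ref{classes}). The Bose gas has $\A=\{0\}$ for every $\nu>1$. The
Boltzmann gas has $\A=[0,\infty)$ for every $\nu>0$.}

\medskip\noindent{\em Haldane gas with $\alpha>0$.}
The function (\ref{wu}) is smooth, and analytic in $\rme^x$ near zero, so it is
regular. At $+\infty$ it has $n'=w(1+w)/(w+\alpha)^3=O(\rme^{-x/\alpha})$. I use
only regularity and
\begin{equation}\label{tail}
n'(x)=o(x^{-\nu-3})\qquad(x\to\infty),
\end{equation}
so the conclusion holds for every statistics with these two properties.

We must exclude $t<0$ for $\nu<1$, and $t>0$ for $1<\nu\le2$. Since $\A$ is an
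interval, small $|t|$ suffices.

The slope $v'$ is bounded. For $\nu>1$ this was shown above. For $\nu<1$ it
follows from $r=O(x^\nu)$ and $r'=I^\nu n'=O(x^{\nu-1})$. Take
$|t|\sup v'\le1/2$. For $\tau$ between $0$ and $t$, we then have
$1/2\le J\le3/2$, and $x=\xi+\tau v(\xi)$ is comparable to $\xi$ at large $\xi$.
I claim that, uniformly in $\tau$ and for large $\xi$,
\begin{equation}\label{lower}
|Q_\tau(x)|\ge c\,\xi^{-\nu-3},\qquad c>0 .
\end{equation}

Let $\nu<2$, $\nu\ne1$. There is a compact interval on which $v$ is not affine.
The graph of $v_\tau$ is a shear of the graph of $v$, so there is a fixed
compact interval $\Lambda$ on which no $v_\tau$ is affine. Regard the integral
of (\ref{B}) over $\Lambda$ as a function of $\tau$ and of an arbitrary affine
function $\ell$. It is continuous and positive, and it tends to infinity with
the coefficients of $\ell$, uniformly in $\tau$. So it has a positive minimum.
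Keeping only $x-h\in\Lambda$ in (\ref{Q}) gives (\ref{lower}).

For $\nu=2$, equation (\ref{norm}) gives
\[
4v^3v''=2rr''-(r')^2=\frac12\int\!\!\!\int_{y,y'<\xi}(y-y')^2\,\rmd n(y)\,\rmd n(y'),
\]
which is positive and nondecreasing in $\xi$. Since $v=O(\xi)$ and
$v_\tau''=v''/J^3$, equation (\ref{Q2}) gives (\ref{lower}).

For the signs of $t$ in question, (\ref{tail}) and (\ref{lower}) make the right
side of (\ref{duhamel}) negative at large $\xi$. So these $t$ are not
admissible.

\medskip\noindent{\em Bose gas.}
For $\nu\le1$, Statement II applies. For $\nu>1$ the gas condenses, so $X(v)=0$
at large $v$. If some $t>0$ were admissible, we would have $r_t=(x/t)^\nu$ at
large $x$ and, by (\ref{a}), $\sup n_t=\Gamma(\nu+1)/t^\nu$. Let $Y$ be a random
variable with distribution function $n_t/\sup n_t$. Equation (\ref{norm}) and
its derivative give, at large $x$,
\[
\langle(x-Y)_+^\nu\rangle=x^\nu,\qquad\langle(x-Y)_+^{\nu-1}\rangle=x^{\nu-1}.
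\]
This is the case of equality in Jensen's inequality for the power
$\nu/(\nu-1)$. Hence $Y=0$ almost surely, which contradicts $n_t\sim\rme^x$.

\medskip\noindent{\em Boltzmann gas.}
Here $X_t=\nu\log v+tv$. For $t>0$ and $0<p<1$,
\begin{equation}\label{laplace}
\fl
\int\rme^{-px}\,\rmd r_t=\nu\int_0^\infty v^{\nu-\nu p-1}\rme^{-ptv}\,\rmd v
=\nu\,\Gamma(\nu-\nu p)\,(pt)^{\nu p-\nu}.
\end{equation}
Let $L$ have the Landau distribution, that is, the stable law with
$\langle\rme^{-uL}\rangle=u^u$ for $u>0$ \cite{landau}. Let $G_\nu$ be an
independent gamma variable of shape $\nu$, so that
$\langle G_\nu^{-u}\rangle=\Gamma(\nu-u)/\Gamma(\nu)$. Define
\begin{equation}\label{boltz}
\fl
n_t(x)=\frac1\alpha\,{\rm Prob}\left(L+\log\frac{\nu G_\nu}{t}\le\frac x\nu\right),
\qquad\alpha=\frac{t^\nu}{\Gamma(\nu+1)} .
\end{equation}
The Laplace transform of $\rmd n_t$ is $p^\nu$ times (\ref{laplace}). Hence
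$I^\nu n_t=r_t$, and $t$ is admissible by (A1). This proves Statement III.

Together with Statement I, the last case shows that {\em a DOS supports two
different equivalent statistics if and only if it is a power law}.

\medskip
Two examples can be written with polylogarithms. The gases equivalent to the 3D
Fermi gas have $n_t=D^{3/2}r_t$, where
\[
\fl
r_t=-Li_{3/2}\left(-\exp(x-t\,r_t^{2/3})\right),\qquad
t=\Gamma(5/2)^{2/3}(\alpha^{2/3}-1),\qquad0\le\alpha\le1 .
\]
In the dilute limit,
$n_t=\rme^x-(5/3)^{3/2}\,t\,\rme^{5x/3}-\rme^{2x}+O(\rme^{7x/3})$.

The gases equivalent to the 1D Bose gas have $n_t=D^{1/2}r_t$, where
\[
r_t=Li_{1/2}\left(\exp(x-t\,r_t^2)\right),\qquad t=\pi\alpha^2/4,\qquad\alpha\ge0 .
\]
Here $n_t=\rme^x+\rme^{2x}+(1-\sqrt3\,t)\,\rme^{3x}+O(\rme^{4x})$.

\section{Consequences: state counting and interacting systems in traps}
\label{general}

\subsection{State counting}

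A statistics has the concave entropy per state $s(y)=\inf_x[\varphi(x)-xy]$,
for $0\le y<1/\alpha$. The maximum of $s(y)+xy$ is attained at $y=n(x)$. To
read $\exp[Gs(N/G)]$ as the number of arrangements of $N$ particles on $G\gg1$
states, as in Wu's derivation \cite{wu}, one needs $s\ge0$. This property is
shared by all members of a class.

Indeed, $s\ge0$ means $\varphi(x)\ge x_+/\alpha$, which implies $\Pi\ge\Pi_0$.
Conversely, for $\alpha>0$ the function $\varphi-x/\alpha$ is nonincreasing. If
it takes a value $-\delta<0$, then
$I^\nu(\varphi-x_+/\alpha)\le-\delta x^\nu/\Gamma(\nu+1)+O(x^{\nu-1})$, so
$\Pi<\Pi_0$ at large $\mu$. For $\alpha=0$, both conditions mean $\xc\le0$.

By Legendre duality, $s\ge0$ is therefore equivalent to $F-\Ug\le0$. The
function $F-\Ug$ is the same throughout a class, and Haldane gases have
$s\ge0$. So every gas in (\ref{classes}) is the most probable distribution of a
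counting rule with positive integer multiplicities,
$\lceil\exp[Gs(N/G)]\rceil$.

Reference \cite{anghel} attaches to each class a {\em Bose entropy}, namely the
entropy as a function of $U-\Ug$ and $N$. For $1\le\nu\le2$, Statements I and II
show that this is always the entropy of exactly one ideal gas with $\Ug=0$, the
member with $\alpha=0$. In contrast to the construction of Ref.~\cite{est},
that gas has no interactions and keeps the original DOS. For Haldane gases with
$\alpha>0$ and $\nu<1$, no such ideal gas exists.

\subsection{Mean field interaction and general trapping potential}

Add a mean field energy $E_{\rm I}(N)\not\equiv0$ to a gas with arbitrary DOS,
assuming as in Ref.~\cite{anghel} that it causes no phase separation. By
Statement I and (\ref{shift}), $F+E_{\rm I}$ is the free energy of an ideal gas
if and only if the DOS is (\ref{dos}) and
\[
E_{\rm I}=\frac{\nu}{\nu+1}\,tN\left(\frac NC\right)^{1/\nu}
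\]
with $t$ admissible. In a $d$D box this is an energy density proportional to
$\rho^{1+2/d}$, where $\rho$ is the particle density.

In the Thomas--Fermi approximation, a trapped gas minimizes
$\int[f(\rho,T)+V_{\rm ext}\rho]\,\rmd^d{\bf r}$, where $f$ is the free energy
density of the uniform gas. The interacting gas and the ideal gas $n_t$ have
the same $f$. They therefore have the same density profile and thermodynamics
in every trap and at every temperature.

For $d=2$ this is the known identification of the mean field Bose gas with a
Haldane gas \cite{bhaduri,hansson}. For $d=1$, a Bose or Fermi gas with a
three-body mean field energy $g\rho^3$ is ideal in this sense exactly when
$g\ge0$. For $d=3$, take a Fermi gas whose mean field multiplies the ground
state energy by a constant $\chi$. It is ideal exactly when $0\le\chi\le1$, and
then $\alpha=\chi^{3/2}$.

The relation $\alpha=\chi^{3/2}$ also appears in Ref.~\cite{bms}, where the
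unitary Fermi gas is modelled by the distribution (\ref{wu}). For the mean
field gas with $\chi<1$, that distribution reproduces the ground state energy,
but only $n_t$ reproduces the free energy at all temperatures.

\section{Conclusions}

Thermodynamic equivalence of ideal gases occurs for every power law DOS and for
no other unbounded spectrum. It is always given by the transformation
(\ref{flow}).

The sign of the source in (\ref{transport}) decides in which direction the
transformation can be applied. Below two dimensions the exclusion of any gas
can be strengthened at no change of entropy. Between two and four dimensions it
can be weakened. In two dimensions the source vanishes and both are possible,
which recovers the universality of the 2D Haldane gases and extends it to every
statistics. The same formula gives the exact classes (\ref{classes}).

Two questions remain open. For $\nu>2$, admissibility is still characterized by
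(A1), but I have not found $\A$ for Haldane gases with $\alpha>0$. Also, the new
statistics are defined in the thermodynamic limit, by occupation functions and
counting rules. I have not derived them from an exchange symmetry, nor
constructed a state by state correspondence at finite $N$.

\appendix
\section{Recovering the statistics from the equation of state}
\label{aux}

Fact (A1) is a variant of the representation of multiply monotone functions
\cite{williamson}. The condition is necessary because
$D^{\nu+1}I^\nu n=\rmd n$.

For sufficiency, fix an integer $k>\nu$ and put $g=I^{k-\nu}r\sim\rme^x$. By
hypothesis $n=g^{(k)}$ is nondecreasing. The $k$th forward difference of $g$
with step $h$, divided by $h^k$, is an average of $n$ over $[x,x+kh]$. It thus
lies between $n(x)$ and $n(x+kh)$, and it is asymptotic to
$\rme^x[(\rme^h-1)/h]^k$. Letting $x\to-\infty$ and then $h\to0$ gives
$n\sim\rme^x$.

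The difference $g-I^kn$ is a polynomial that vanishes at $-\infty$, so it is
zero. Applying $\partial^kI^\nu$ gives $r=I^\nu n$ almost everywhere. Equality
holds everywhere, since one side is monotone and the other continuous.

For (A2), put $\xc=\sup Y$. Let $v$ be the generalized inverse of the
nondecreasing function $Y$ on $(-\infty,\xc)$, and let $r=v^\nu\sim\rme^x$. Given
$b<\xc$, choose $V$ with $Y(V)>b$. For large $j$, the inverse $v_j$ of $X_j$ is
defined on $(-\infty,b]$ and is at most $V$ there. The assumed lower bound then
gives $v_j^\nu\le K\rme^x$ on this half line, uniformly in $j$.

Moreover $v_j\to v$ except at the jumps of $v$. By dominated convergence,
$D^{\nu+1}v_j^\nu\to D^{\nu+1}r$ as distributions on $(-\infty,b)$, so the limit
is nonnegative. By (A1), $r=I^\nu n$ for a statistics $n$. In particular $v$ is
continuous, and $Y$ is its inverse, continued by $\xc$. So $Y$ belongs to $n$.

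\section{Failure of both directions above four dimensions}
\label{high}

I show that for every $\nu>2$ there is a regular statistics whose parameter
$\alpha>0$ is an isolated point of $\A$. Together with Statement III, this
proves that both ranges of $\nu$ in Statement II are sharp.

Let $E(u)=(1+u_+^\nu)^{1+1/\nu}-1-u_+^{\nu+1}$. For $u>0$ put $g=D^{\nu+2}E$ and
$H=D^{\nu-1}E$. The powers $u_+^\nu$ and $u_+^{\nu+1}$ do not contribute to $g$,
so the binomial series gives
\[
g(u)\sim\frac{\nu+1}{2\nu^2}\,\frac{\Gamma(2\nu+1)}{\Gamma(\nu-1)}\,u^{\nu-2}>0
\qquad(u\to0+).
\]

We have $E^{(j)}=O(u^{\nu-j})$ at zero and $E^{(j)}=O(u^{1-j})$ at infinity.
Splitting the fractional integral smoothly near $u/2$ gives
$H^{(j)}=O(u^{1-j})$ at zero and $H^{(j)}=O(u^{2-\nu-j})$ at infinity. Now
$u^2g$ is the derivative of $u^2H''-2uH'+2H$, which vanishes at both ends when
$\nu>2$. So $g$ takes both signs, say at the points $u_1,u_2>0$.

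The function $r_R(u)=(1+u/R)_+^\nu+u_+^\nu$ is $I^\nu$ of a step function with
jumps at $-R$ and $0$. The difference
$r_R^{1+1/\nu}-(1+u/R)_+^{\nu+1}-u_+^{\nu+1}$ vanishes for $u\le0$. As
$R\to\infty$ it converges to $E$ locally uniformly, and with all derivatives
near $u_1$ and $u_2$. The two subtracted terms are annihilated by $D^{\nu+2}$ at
$u>0$. For large $R$, $D^{\nu+2}r_R^{1+1/\nu}$ therefore has opposite strict
signs at $u_1$ and $u_2$.

Smooth the two jumps over short intervals. Then add a smooth nondecreasing
function that equals $\rme^x$ for $x\le-M-1$ and $\rme^{-M}$ for $x\ge-M$. The
result is a regular, bounded statistics with $n'(u_1)=n'(u_2)=0$.

For short intervals and large $M$, its function $r$ is close to $r_R$, uniformly
on left half lines and with all the required derivatives near $u_1$ and $u_2$.
The kernel $h^{-\nu-3}$ is integrable at infinity, so the two signs persist. By
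(\ref{dtm}), $\partial_tm_t$ at $t=0$ has opposite signs at $u_1$ and $u_2$,
where $m_0=0$. Hence $m_t$ is negative at one of these points for every small
$t\ne0$, and no such $t$ is admissible.

\section*{References}
\begin{thebibliography}{99}
\bibitem{haldane} Haldane F D M 1991 {\it Phys. Rev. Lett.} {\bf 67} 937
\bibitem{isakov} Isakov S B 1994 {\it Mod. Phys. Lett.} B {\bf 8} 319
\bibitem{wu} Wu Y-S 1994 {\it Phys. Rev. Lett.} {\bf 73} 922
\bibitem{auluck} Auluck F C and Kothari D S 1946 {\it Proc. Camb. Phil. Soc.}
{\bf 42} 272
\bibitem{may} May R M 1964 {\it Phys. Rev.} {\bf 135} A1515
\bibitem{viefers} Viefers S, Ravndal F and Haugset T 1995 {\it Am. J. Phys.}
{\bf 63} 369
\bibitem{lee} Lee M H 1997 {\it Phys. Rev.} E {\bf 55} 1518
\bibitem{pathria} Pathria R K 1998 {\it Phys. Rev.} E {\bf 57} 2697
\bibitem{iamp} Isakov S B, Arovas D P, Myrheim J and Polychronakos A P 1996
{\it Phys. Lett.} A {\bf 212} 299
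\bibitem{im} Isakov S B and Mashkevich S 1997 arXiv:cond-mat/9701154
\bibitem{anghel} Anghel D-V 2002 {\it J. Phys. A: Math. Gen.} {\bf 35} 7255
(arXiv:cond-mat/0105089)
\bibitem{patton} Patton K R, Geller M R and Blencowe M P 2004
arXiv:cond-mat/0406285
\bibitem{review} Anghel D-V 2011 arXiv:1112.2891
\bibitem{schmidt} Schmidt H-J and Schnack J 1998 {\it Physica} A {\bf 260} 479
\bibitem{crescimanno} Crescimanno M and Landsberg A S 2001 {\it Phys. Rev.} A
{\bf 63} 035601
\bibitem{potter} Potter G G, M\"uller G and Karbach M 2006
arXiv:cond-mat/0610400
\bibitem{est} Anghel D-V 2003 arXiv:cond-mat/0310377
\bibitem{trans} Medina S\'anchez N and Daki\'c B 2023 arXiv:2306.05919
\bibitem{isakov93} Isakov S B 1993 {\it Int. J. Theor. Phys.} {\bf 32} 737
\bibitem{samko} Samko S G, Kilbas A A and Marichev O I 1993 {\it Fractional
Integrals and Derivatives} (Gordon and Breach)
\bibitem{nyman} Nyman B 1950 {\it On the One-Dimensional Translation Group and
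Semi-Group in Certain Function Spaces} (thesis, Uppsala); see also Dales H G
2000 {\it Banach Algebras and Automatic Continuity} (Oxford: Clarendon)
section 4.7
\bibitem{bgt} Bingham N H, Goldie C M and Teugels J L 1987 {\it Regular
Variation} (Cambridge University Press) chapter 5
\bibitem{cordoba} C\'ordoba A and C\'ordoba D 2004 {\it Commun. Math. Phys.}
{\bf 249} 511
\bibitem{landau} Landau L 1944 {\it J. Phys. (USSR)} {\bf 8} 201; see also
Samorodnitsky G and Taqqu M S 1994 {\it Stable Non-Gaussian Random Processes}
(Chapman and Hall) section 1.2
\bibitem{bhaduri} Bhaduri R K, Reimann S M, Viefers S, Choudhury A G and
Srivastava M K 2000 {\it J. Phys.} B {\bf 33} 3895
\bibitem{hansson} Hansson T H, Leinaas J M and Viefers S 2001 {\it Phys. Rev.
Lett.} {\bf 86} 2930
\bibitem{bms} Bhaduri R K, Murthy M V N and Srivastava M K 2006
arXiv:cond-mat/0606117
\bibitem{williamson} Williamson R E 1956 {\it Duke Math. J.} {\bf 23} 189
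\end{thebibliography}

\end{document}
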